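\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\Sym}{\R^{2\times2}_{\rm sym}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\z}{{\langle0\rangle}}
\newcommand{\We}{W^{2,2}_{{\rm det},\e}(S)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Von K\'arm\'an ribbons: an elementary derivation]
{An elementary derivation of the von K\'arm\'an models for elastic ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Freddi, Hornung, Mora,
and Paroni that the constrained von K\'arm\'an energy of a narrow strip
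$\Gamma$-converges to a Sadowsky type functional. The recovery sequence is an
explicit finite sum of piecewise quadratic functions of one linear variable,
and for every width its energy is at most the limit energy. No relaxation
theorem, smoothing, inversion of coordinates, or diagonal argument is needed.
The linearized and the standard von K\'arm\'an models are included for
completeness.
\end{abstract}

\maketitle

\section{Introduction}

A ribbon may be regarded as a plate whose width $\e$ is small compared with its
length $\ell$. A one-dimensional description of it is then obtained by sending
$\e$ to zero in a plate energy. When the plate is inextensible the outcome is
not quadratic, because the deformed strip has to be developable. Sadowsky
\cite{Sa} proposed such a limit energy in 1930. Freddi, Hornung, Mora, and
Paroni \cite{corrected,aniso} showed that the $\Gamma$-limit of the Kirchhoff
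energy is a convexified version of it.

In \cite{vK} the same authors started from the three plate theories of
von K\'arm\'an type justified by Friesecke, James, and M\"uller \cite{FJM}.
They found the following limits, in which $w$ is the deflection of the axis and
$\vartheta$ is the twist:
\begin{itemize}
\item[(\emph{LvK})] the linearized theory gives a quadratic energy of
$(w'',\vartheta')$;
\item[(\emph{vK})] the standard theory gives the same energy plus a term that
accounts for stretching and in-plane bending;
\item[(\emph{CvK})] the constrained theory, in which the Hessian of the
out-of-plane displacement must be singular, gives an energy of
$(w'',\vartheta')$ of Sadowsky type.
\end{itemize}
The third result is the main one, and its difficulty lies in the recovery
sequence. The construction in \cite{vK} first invokes a relaxation theorem for
functionals with a determinant constraint \cite[Proposition~9]{aniso}, which
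gives a sequence of singular matrix fields on the axis. Their eigenvalues and
eigenvectors are then truncated and smoothed, so that the null directions are
transversal to the axis. Each field is extended to a ruled surface by inverting
a non-linear change of coordinates on a sufficiently narrow strip. Diagonal
arguments join these steps. Later work on Kirchhoff ribbons with boundary
conditions \cite{stability,Savare} follows and refines the same scheme.

We replace this scheme by one formula. On the strip of width $\e$ our
displacement is, up to an affine function,
\begin{equation}\label{ridge}
\sum_j \lambda_j f_j(x_1+s_jx_2),
\end{equation}
where $f_j''$ is the characteristic function of an interval. The Hessian of each
term has rank at most one and vanishes outside a parallelogram. If the
parallelograms are disjoint, the sum satisfies the constraint, and there is
nothing to glue. To make them disjoint we shorten the $j$-th interval by
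$\e|s_j|$. This can only lower the energy. It also produces an error in bending
and twist, but the error is bounded \emph{independently of the slope $s_j$},
because a cylinder whose rulings are nearly parallel to the axis hardly bends
or twists the axis. Thus no transversality is required, and the construction
applies directly to arbitrary $(w'',\vartheta')\in L^2$.

Two ingredients come from earlier work. The algebra in Lemma~\ref{split}, that
is, writing the relaxed density as the maximum of two non-negative quadratic
forms and moving along their null directions, is taken from the proof of
\cite[Proposition~9]{aniso}. The resulting splitting into two singular matrices
is used explicitly by Savar\'e \cite[Section~3]{Savare}. We prove the little
that we need. The picture of a ribbon made of flat and cylindrical pieces goes
back to Sadowsky's M\"obius band \cite{Sa}, and it has been used to model
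twisted ribbons in \cite{BM,PDDBD}. Paroni and Tomassetti \cite{PT} construct
the fine oscillations behind the corrected Sadowsky energy for a particular
twisted ribbon. Our contribution is to turn this picture into a general
recovery sequence, by means of the superposition \eqref{ridge} and the
slope-independent estimate of Lemma~\ref{cyl}. For (\emph{LvK}) and (\emph{vK})
we merely condense the arguments of \cite{vK}.

Section~\ref{ns} contains the setting and the statements, and
Section~\ref{proofs} the proofs. From the literature we use only Jensen's
inequality, the Poincar\'e--Wirtinger inequality, Rellich's theorem, and the
weak lower semicontinuity of convex integrals.

\section{Narrow strips}\label{ns}

We adopt the notation of \cite{vK}. Set $I=(-\ell/2,\ell/2)$ and
$S=I\times(-1/2,1/2)$. Functions on $I$ are also viewed as functions on $S$ that
do not depend on $x_2$. We fix a quadratic form $Q_2$ on $\Sym$ such that
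$Q_2(M)\ge c|M|^2$ for some $c>0$, where $|M|$ is the Frobenius norm.

After the strip of width $\e$ has been rescaled to $S$, the extensional and
bending energies of an in-plane displacement $y\in W^{1,2}(S;\R^2)$ and an
out-of-plane displacement $w\in W^{2,2}(S)$ are
$$
J^{ext}_\e(y,w)=\frac12\int_S Q_2\Big(E^\e y+\frac12\nabla_\e w\otimes\nabla_\e w\Big)dx,
\qquad
J^{ben}_\e(w)=\frac1{24}\int_S Q_2(\nabla^2_\e w)\,dx,
$$
where $\nabla_\e w=(\partial_1w,\e^{-1}\partial_2w)$ and
$$
E^\e y=\begin{pmatrix}
\partial_1y_1&\frac{\partial_1y_2+\partial_2y_1}{2\e}\\[1ex]
\frac{\partial_1y_2+\partial_2y_1}{2\e}&\frac{\partial_2y_2}{\e^2}
\end{pmatrix},
\qquad
\nabla^2_\e w=\begin{pmatrix}
\partial^2_{11}w&\frac1\e\partial^2_{12}w\\[1ex]
\frac1\e\partial^2_{12}w&\frac1{\e^2}\partial^2_{22}w
\end{pmatrix}.
$$
We shall use the identities
\begin{equation}\label{columns}
\partial_1\nabla_\e w=(\nabla^2_\e w)e_1,\qquad
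\partial_2\nabla_\e w=\e\,(\nabla^2_\e w)e_2 .
\end{equation}

The symbol $W^{1,2}_\z$ denotes the $W^{1,2}$ functions with zero mean, and
$W^{2,2}_\z$ the $W^{2,2}$ functions with zero mean and zero mean gradient.
\emph{In all the statements below, $w\in W^{2,2}_\z(I)$ and
$\vartheta\in W^{1,2}_\z(I)$ are arbitrary.} The relevant convergence for a
sequence $(w_\e)\subset W^{2,2}_\z(S)$, as $\e\to0$, is
\begin{equation}\label{conv}
w_\e\weak w\ \text{ in }W^{2,2}(S),\qquad
\nabla_\e w_\e\weak(w',\vartheta)\ \text{ in }W^{1,2}(S;\R^2).
\end{equation}
Sequences with bounded energy are compact for this convergence
\cite[Lemma~2.1]{vK}, but we shall not use this fact. Instead we observe that
\eqref{conv} can be checked on the first column of the Hessian.

\begin{lemma}\label{first}
Let $(v_\e)\subset W^{2,2}(S)$. Assume that $(\nabla^2_\e v_\e)$ is bounded in
$L^2$ and that $(\nabla^2_\e v_\e)e_1\weak(w'',\vartheta')$ in $L^2(S;\R^2)$.
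Let $w_\e$ be the element of $W^{2,2}_\z(S)$ that differs from $v_\e$ by an
affine function. Then $\nabla^2_\e w_\e=\nabla^2_\e v_\e$ and \eqref{conv} holds.
\end{lemma}

The three $\Gamma$-convergence results that follow are Theorems 2.2--2.4 of
\cite{vK}, the last one with a sharper upper bound.

\subsection{The linearized model}
For $m\in\R^2$ set
$$
Q_1(m)=\min\{Q_2(M):M\in\Sym,\ Me_1=m\},
$$
and let $J^{LvK}(w,\vartheta)=\frac1{24}\int_IQ_1(w'',\vartheta')\,dx_1$.

\begin{theorem}\label{LvK}
The functionals $J^{ben}_\e$ $\Gamma$-converge to $J^{LvK}$, that is:
\begin{enumerate}
\item[(i)] if $(w_\e)\subset W^{2,2}_\z(S)$ satisfies \eqref{conv}, then
$\liminf_{\e\to0}J^{ben}_\e(w_\e)\ge J^{LvK}(w,\vartheta)$;
\item[(ii)] there is $(w_\e)\subset W^{2,2}_\z(S)$ satisfying \eqref{conv} with
$J^{ben}_\e(w_\e)\to J^{LvK}(w,\vartheta)$.
\end{enumerate}
\end{theorem}

\subsection{The standard model}
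For $\mu\in\R$ set $Q_0(\mu)=\min\{Q_2(M):M\in\Sym,\ M_{11}=\mu\}$. The limit
in-plane displacements belong to the Bernoulli--Navier space
$$
BN_\z(S;\R^2)=\{y\in W^{1,2}_\z(S;\R^2):\ \partial_1y_2+\partial_2y_1=\partial_2y_2=0\}.
$$
Let $J^{vK}_\e=J^{ext}_\e+J^{ben}_\e$ and
$$
J^{vK}(y,w,\vartheta)=\frac12\int_SQ_0\Big(\partial_1y_1+\frac12|w'|^2\Big)dx+J^{LvK}(w,\vartheta).
$$

\begin{theorem}\label{SvK}
The functionals $J^{vK}_\e$ $\Gamma$-converge to $J^{vK}$, that is, for every
$y\in BN_\z(S;\R^2)$:
\begin{enumerate}
\item[(i)] if $(y_\e)\subset W^{1,2}_\z(S;\R^2)$ converges weakly to $y$ in
$W^{1,2}$ and $(w_\e)\subset W^{2,2}_\z(S)$ satisfies \eqref{conv}, then
$\liminf_{\e\to0}J^{vK}_\e(y_\e,w_\e)\ge J^{vK}(y,w,\vartheta)$;
\item[(ii)] there are sequences as in {\rm(i)} with
$J^{vK}_\e(y_\e,w_\e)\to J^{vK}(y,w,\vartheta)$.
\end{enumerate}
\end{theorem}

\subsection{The constrained model}
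Let $J^{CvK}_\e$ be the restriction of $J^{ben}_\e$ to
$$
\We=\{v\in W^{2,2}_\z(S):\ \det\nabla^2_\e v=0\text{ a.e.\ in }S\}.
$$
Define
\begin{align*}
\alpha^\pm&=\sup\{\alpha>0:\ Q_2(M)\pm\alpha\det M\ge0\text{ for all }M\in\Sym\},\\
F(M)&=Q_2(M)+\alpha^+(\det M)^++\alpha^-(\det M)^-,\\
\oQ(m)&=\min\{F(M):\ M\in\Sym,\ Me_1=m\},\qquad m\in\R^2,
\end{align*}
and let $J^{CvK}(w,\vartheta)=\frac1{24}\int_I\oQ(w'',\vartheta')\,dx_1$.

\begin{theorem}\label{CvK}
The functionals $J^{CvK}_\e$ $\Gamma$-converge to $J^{CvK}$. More precisely:
\begin{enumerate}
\item[(i)] if $w_\e\in\We$ satisfy \eqref{conv}, then
$\liminf_{\e\to0}J^{CvK}_\e(w_\e)\ge J^{CvK}(w,\vartheta)$;
\item[(ii)] there are piecewise quadratic $C^1$ functions $w_\e\in\We$
satisfying \eqref{conv} and
$$
J^{CvK}_\e(w_\e)\le J^{CvK}(w,\vartheta)\qquad\text{for every }\e>0 .
$$
\end{enumerate}
\end{theorem}

\begin{remark}
As an illustration, take $Q_2(M)=|M|^2$ and the pure twist
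$(w'',\vartheta')=(0,1)$. Then $\alpha^\pm=2$ and $\oQ(0,1)=4$. Away from small
flat regions, $\nabla^2_\e w_\e$ alternates between
$$
\begin{pmatrix}1&1\\1&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}-1&1\\1&-1\end{pmatrix}.
$$
Both matrices are singular and have energy $4$, and their first columns average
to $(0,1)$. On the unscaled strip one sees cylindrical pieces with rulings at
$\pm45^\circ$ to the axis, separated by flat triangles.
\end{remark}

\section{Proofs}\label{proofs}

All lower bounds rest on the following standard fact: if $g:\R^d\to[0,+\infty)$
is convex, then $u\mapsto\int_Sg(u)\,dx$ is weakly lower semicontinuous on
$L^2(S;\R^d)$. It applies because, by \eqref{columns}, the convergence
\eqref{conv} implies
\begin{equation}\label{weakcol}
(\nabla^2_\e w_\e)e_1\weak(w'',\vartheta')\quad\text{in }L^2(S;\R^2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{first}]
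An affine function does not affect the Hessian. Hence, by \eqref{columns} and
the assumptions, the gradient of $\nabla_\e w_\e$ converges weakly in $L^2$ to
the gradient of $(w',\vartheta)$. Both fields have zero mean, so the
Poincar\'e--Wirtinger inequality gives $\nabla_\e w_\e\weak(w',\vartheta)$ in
$W^{1,2}$. Multiplying the second component by $\e$, we get
$\nabla w_\e\weak(w',0)=\nabla w$ in $W^{1,2}$. Since $w_\e$ and $w$ have zero
mean, $w_\e\weak w$ in $W^{2,2}$.
\end{proof}

The next two proofs play no role in the proof of Theorem~\ref{CvK}. Since $Q_2$
is positive definite, the minimizers in the definitions of $Q_1(m)$ and
$Q_0(\mu)$ depend linearly on $m$ and $\mu$, and $Q_1$, $Q_0$ are non-negative
quadratic forms. For $g$ in $L^2(I)$ or $L^2(S)$, let $g^\e$ be the
mollification at scale $\sqrt\e$ of the extension of $g$ by zero. Then
\begin{equation}\label{moll}
g^\e\to g,\qquad \e\nabla g^\e\to0,\qquad \e^2\nabla^2g^\e\to0\qquad\text{in }L^2 .
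\end{equation}

\begin{proof}[Proof of Theorem~\ref{LvK}]
(i) Use $Q_2(M)\ge Q_1(Me_1)$, \eqref{weakcol}, and lower semicontinuity.

(ii) Let $M\in L^2(I;\Sym)$ be the pointwise minimizer in the definition of
$Q_1(w'',\vartheta')$, and put $\gamma=M_{22}$. Let $\vartheta_\e$ be a
primitive of $(\vartheta')^\e$ and set
$$
v_\e=w+\e x_2\vartheta_\e+\tfrac12\e^2x_2^2\gamma^\e .
$$
The entries $11$, $12$, $22$ of $\nabla^2_\e v_\e$ are
$$
w''+\e x_2\vartheta_\e''+\tfrac12\e^2x_2^2(\gamma^\e)'',\qquad
\vartheta_\e'+\e x_2(\gamma^\e)',\qquad \gamma^\e .
$$
By \eqref{moll}, $\nabla^2_\e v_\e\to M$ strongly in $L^2$. Lemma~\ref{first}
provides the required $w_\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SvK}]
By Rellich's theorem, \eqref{conv} implies
\begin{equation}\label{L4}
\nabla_\e w_\e\otimes\nabla_\e w_\e\to(w',\vartheta)\otimes(w',\vartheta)
\quad\text{in }L^2(S;\Sym).
\end{equation}

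(i) The entry $11$ of $E^\e y_\e+\frac12\nabla_\e w_\e\otimes\nabla_\e w_\e$
thus converges weakly in $L^2$ to $\mu:=\partial_1y_1+\frac12|w'|^2$. Use
$Q_2(M)\ge Q_0(M_{11})$ and lower semicontinuity for $J^{ext}_\e$, and
Theorem~\ref{LvK}(i) for $J^{ben}_\e$.

(ii) Take $w_\e$ from Theorem~\ref{LvK}(ii). Let $Z\in L^2(S;\Sym)$ be the
pointwise minimizer in the definition of $Q_0(\mu)$. Put
$a=Z_{12}-\frac12w'\vartheta$, $b=Z_{22}-\frac12\vartheta^2$, and
$$
y_\e(x)=y(x)+\int_0^{x_2}\big(2\e\,a^\e(x_1,t),\ \e^2\,b^\e(x_1,t)\big)\,dt-c_\e,
$$
where $c_\e\in\R^2$ makes the mean zero. By \eqref{moll}, $y_\e\to y$ in
$W^{1,2}$. Since $y\in BN_\z(S;\R^2)$, the entries $11$, $12$, $22$ of
$E^\e y_\e$ are
$$
\partial_1y_1+2\e\int_0^{x_2}\partial_1a^\e\,dt,\qquad
a^\e+\frac\e2\int_0^{x_2}\partial_1b^\e\,dt,\qquad b^\e .
$$
By \eqref{moll} and \eqref{L4},
$E^\e y_\e+\frac12\nabla_\e w_\e\otimes\nabla_\e w_\e\to Z$ strongly in $L^2$.
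Hence $J^{ext}_\e(y_\e,w_\e)\to\frac12\int_SQ_0(\mu)\,dx$.
\end{proof}

We turn to the constrained model, for which we need two lemmas. The first is
the algebraic observation from \cite{aniso,Savare} mentioned in the
introduction.

\begin{lemma}\label{split}
The function $\oQ$ is convex. For every $m\in\R^2$ there are $t\in(0,1)$ and
singular matrices $A,B\in\Sym$ such that
$$
m=tAe_1+(1-t)Be_1,\qquad Q_2(A)=Q_2(B)=\oQ(m).
$$
\end{lemma}

\begin{proof}
By homogeneity, $1/\alpha^\pm$ is the maximum of $\mp\det$ on the ellipsoid
$\{Q_2=1\}$. This maximum is positive; let it be attained at $N^\pm$. Then the
quadratic forms $P^\pm=Q_2\pm\alpha^\pm\det$ are non-negative, and
$$
P^\pm(N^\pm)=0,\qquad \det N^+<0<\det N^- .
$$
Thus $F=\max\{P^+,P^-\}$ is convex. It is coercive because $F\ge Q_2$. Hence the
minimum defining $\oQ$ is attained, and $\oQ$ is convex, being a partial minimum
of a convex function.

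Choose $M$ with $Me_1=m$ and $F(M)=\oQ(m)$. If $\det M=0$, take $A=B=M$ and
$t=1/2$. If $\det M>0$, the polynomial $r\mapsto\det(M+rN^+)$ is positive at $0$
and has negative leading coefficient, so it has roots $r_1<0<r_2$. The matrices
$A=M+r_1N^+$ and $B=M+r_2N^+$ are singular, and $M=tA+(1-t)B$ with
$t=r_2/(r_2-r_1)$. By the Cauchy--Schwarz inequality, a non-negative quadratic
form is constant along its null directions. Therefore
$$
Q_2(A)=P^+(A)=P^+(M)=F(M)=\oQ(m),
$$
and likewise for $B$. If $\det M<0$, argue in the same way with $P^-$ and $N^-$.
\end{proof}

The second lemma fits a cylindrical piece into a given portion of the strip.

\begin{lemma}\label{cyl}
Let $\e>0$, let $A\in\Sym$ be singular, and let $R=(a,b)\times(-1/2,1/2)\subset S$.
There are an open set $T\subset R$ and a piecewise quadratic function
$v\in C^1(\overline S)$ such that
$$
\nabla^2_\e v=\chi_TA\quad\text{a.e.\ in }S,\qquad
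|R\setminus T|\,|Ae_1|^2\le\e|A|^2 .
$$
\end{lemma}

\begin{proof}
If $Ae_1=0$, take $T=\emptyset$ and $v=0$. Otherwise
$A=\lambda\,(1,s)\otimes(1,s)$ for some $\lambda,s\in\R$. Let
$K=(a+\e|s|/2,\ b-\e|s|/2)$, understood to be empty if $b-a\le\e|s|$. Take
$f\in C^1(\R)$ piecewise quadratic with $f''=\chi_K$, and set
$$
v(x)=\lambda f(x_1+\e sx_2),\qquad T=\{x\in S:\ x_1+\e sx_2\in K\}.
$$
Then $\nabla^2_\e v=\chi_TA$. Since $|x_2|<1/2$, each horizontal section of $T$
is a translate of $K$ contained in $(a,b)$. Hence $T\subset R$ and
$|R\setminus T|\le\e|s|$. Finally,
$|s|\,|Ae_1|^2\le(1+s^2)|Ae_1|^2=|A|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CvK}--(i)]
If $\det M=0$, then $Q_2(M)=F(M)\ge\oQ(Me_1)$. Hence, by \eqref{weakcol} and the
convexity of $\oQ$,
\[
\liminf_{\e\to0}\int_SQ_2(\nabla^2_\e w_\e)\,dx
\ge\liminf_{\e\to0}\int_S\oQ\big((\nabla^2_\e w_\e)e_1\big)\,dx
\ge\int_I\oQ(w'',\vartheta')\,dx_1 .\qedhere
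\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CvK}--(ii)]
Put $m=(w'',\vartheta')$ and $\mathcal E=\int_I\oQ(m)\,dx_1$, which is finite
because $\oQ$ has quadratic growth. Divide $I$ into $n=\lceil\e^{-1/2}\rceil$
intervals $I_k$ of length $\delta=\ell/n$, so that $\delta\to0$ and
$\e/\delta\to0$. Let $m_k$ be the mean of $m$ on $I_k$, and let $t_k,A_k,B_k$ be
given by Lemma~\ref{split} applied to $m_k$. Cut $I_k$ into two intervals of
lengths $t_k\delta$ and $(1-t_k)\delta$, and let $G_\e:I\to\Sym$ equal $A_k$ on
the first and $B_k$ on the second. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_IQ_2(G_\e)\,dx_1=\delta\sum_k\oQ(m_k)\le\mathcal E .
\end{equation}
In particular, $G_\e e_1-m$ is bounded in $L^2$. Its integral over each $I_k$
vanishes, so its integral over any subinterval of $I$ is $O(\sqrt\delta)$. Thus
\begin{equation}\label{Gweak}
G_\e e_1\weak m\quad\text{in }L^2(I;\R^2),\text{ and hence in }L^2(S;\R^2).
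\end{equation}

Apply Lemma~\ref{cyl} to each of the $2n$ intervals just constructed, with the
corresponding value of $G_\e$. Let $v_\e$ be the sum of the resulting functions
and $T_\e$ the union of the resulting sets. These sets are disjoint, so
$$
\nabla^2_\e v_\e=\chi_{T_\e}G_\e\quad\text{a.e.\ in }S .
$$
Consequently $\det\nabla^2_\e v_\e=0$ a.e., and \eqref{jensen} gives
$\int_SQ_2(\nabla^2_\e v_\e)\,dx\le\mathcal E$. Moreover, by Lemma~\ref{cyl},
$$
\int_S\big|(\nabla^2_\e v_\e-G_\e)e_1\big|^2dx
\le\e\sum_k\big(|A_k|^2+|B_k|^2\big)
\le\frac{2\e}{c}\sum_k\oQ(m_k)
\le\frac{2\e}{c\,\delta}\,\mathcal E\to0 .
$$
Together with \eqref{Gweak}, this shows that $(\nabla^2_\e v_\e)e_1\weak m$ in
$L^2$. The functions $w_\e$ given by Lemma~\ref{first} therefore satisfy
\eqref{conv}. They are piecewise quadratic and $C^1$, they belong to $\We$, and
$J^{CvK}_\e(w_\e)\le\mathcal E/24=J^{CvK}(w,\vartheta)$.
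\end{proof}

\end{document}
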